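\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\KA}{\mathit{KA}}
\newcommand{\KM}{\mathit{KM}}
\newcommand{\KR}{\mathit{KR}}
\newcommand{\zp}{{\mathbf{0}'}}
\let\ge=\geqslant
\let\le=\leqslant
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Limit complexities and Kraft inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vereshchagin~\cite{ver} proved that $\limsup_n C(x|n)=C^{\zp}(x)+O(1)$ for
plain Kolmogorov complexity. Bienvenu, Muchnik, Shen and
Vereshchagin~\cite{bmsv} extended this formula to prefix and a priori
complexities and asked whether it holds for monotone complexity.

We prove a general limit theorem that contains these results and also finds
the limit in cases where the formula is false. The condition $n$ may be
restricted to any set of positive lower density, however noncomputable, or to
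any infinite semilow set (as was done for prefix complexity in~\cite{dlnt}).
For monotone complexity $\KM$ we get
$\limsup_n\KM(x|n)=\KA^{\zp}(x)+O(1)$, where $\KA$ is the \emph{a priori}
complexity. It follows that the answer to the question of~\cite{bmsv} is
negative.

Then we find the limits for process complexity and strict process complexity.
They are equal to the same function $L(x)$, and the formula fails for both.
Here we determine the size of the error: for a computable non-decreasing $h$,
it is bounded by $h(L(x))+O(1)$ if and only if $\sum_k2^{-h(k)}$ converges.
\end{abstract}

\section{Plain complexity}

Strings are binary, $\Lambda$ is the empty string, and $x\preceq y$ means that
$x$ is a prefix of $y$ (or $y$ is an extension of $x$; equality is allowed).
Two strings are \emph{comparable} if one is a prefix of the other. We write
$C$ and $K$ for plain and prefix complexity and refer to~\cite{suv} for their
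basic properties. The superscript $\zp$ indicates that the halting problem is
used as an oracle. Logarithms are binary, and the constants in $O(1)$ do not
depend on $x$ and $n$.

Our starting point is the formula
\begin{equation}\label{eq:ver}
  \limsup_{n\to\infty}C(x|n)=C^{\zp}(x)+O(1)
\end{equation}
from~\cite{ver}, with the short proof found in~\cite{bmsv}. Its harder half
says that $x$ is simple relative to $\zp$ if it is simple relative to all
large $n$. How many values of $n$ are really needed? Downey, Liu, Ng and
Turetsky~\cite[Section~4]{dlnt} showed, for prefix complexity, that any
infinite \emph{semilow} set $J$ is enough. A set $J$ is semilow if the oracle
$\zp$ can decide, given an algorithm that enumerates a set $W$, whether $W$
meets $J$. We use a weaker assumption.

Call $X\subset\mathbb N$ \emph{ample} if there are a computable sequence of
non-empty finite sets $F_j\subset\mathbb N$ with $\min F_j\to\infty$, an
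infinite semilow set $J$, and an integer $d\ge0$ such that
\[
  \#(X\cap F_j)\ge2^{-d}\,\#F_j\qquad\text{for all }j\in J.
\]
(In a computable sequence of finite sets, each set is given by the complete
list of its elements.) Infinite semilow sets are ample: take $F_j=\{j\}$. So
are all sets of positive lower density: take
$F_j=\{n\mid\sqrt j\le n\le j\}$ and a cofinite $J$. The second case does not
reduce to the first. There are only countably many semilow sets, so by
deleting a sparse sequence from $\mathbb N$ we can get a set of density $1$
that has no infinite semilow subset.

\begin{theorem}\label{plain}
For every ample set $X$,
\[
  \limsup_{n\in X}\,C(x|n)=C^{\zp}(x)+O(1).
\]
\end{theorem}

We give the proof in a language that will serve for other complexities too. A
\emph{request} is a pair $(x,k)$, where $x$ is a string and $k\ge0$ is an
integer called its \emph{level}. Informally, it asks for a $k$-bit description
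of $x$. Its \emph{weight} is $2^{-k}$, and its \emph{shift by $i$} is
$(x,k+i)$. For a set $R$ of requests let
\[
  R(x)=\min\{k\mid(x,k)\in R\}\qquad(\min\varnothing=\infty).
\]
A \emph{conflict relation} is a decidable symmetric irreflexive relation on
requests that does not change when both requests are shifted by the same
amount. A \emph{clique} is a finite set of pairwise conflicting requests. A
set of requests is \emph{feasible} if every clique $Z$ contained in it has
total weight $w(Z)\le1$. We shall often use the following observation:
\begin{itemize}
\item[$(*)$] if the sets $R_i$ are feasible and $\sum_i2^{-d_i}\le1$, then the
union of the shifts of $R_i$ by $d_i$ is feasible.
\end{itemize}
Indeed, the part of a clique that lies in the $i$th shifted set has weight at
most $2^{-d_i}$.

\begin{lemma}\label{limits}
Fix a conflict relation.

\textup{(a)} For every $\zp$-enumerable feasible set $R$ there is a computable
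sequence of finite feasible sets $R_n$ such that $\limsup_nR_n(x)\le R(x)$ for
all $x$.

\textup{(b)} For every ample $X$ and every uniformly enumerable sequence of
feasible sets $U_n$ there is a $\zp$-enumerable feasible set $V$ such that
$V(x)\le\limsup_{n\in X}U_n(x)+O(1)$.
\end{lemma}

\begin{proof}
(a) Run the enumeration of $R$ for $n$ steps, replacing the oracle by the part
of the halting problem enumerated in $n$ steps. Let $R_n$ be the longest
feasible initial segment of the resulting list. Every finite initial segment
of the true enumeration is feasible and is reproduced for all large $n$. So
every element of $R$ belongs to $R_n$ for all large $n$.

(b) Let $F_j$, $J$ and $d$ witness that $X$ is ample. First replace each $U_n$
by the union of its shifts by $1,2,3,\ldots$ The new set is feasible by $(*)$,
the value $U_n(x)$ grows by $1$, and now $(x,k)\in U_n$ for every
$k\ge U_n(x)$.

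Next we average, as one does for limit frequencies~\cite{muchnik,bmsv}. Put
$(x,k+d)$ into $U_j'$ if $(x,k)\in U_n$ for at least $2^{-d}\,\#F_j$ values
$n\in F_j$. The sets $U'_j$ are uniformly enumerable. They are feasible: if
the shift of a clique $Z$ by $d$ lies in $U'_j$, then
\[
  2^{-d}\,\#F_j\cdot w(Z)\le\sum_{n\in F_j}w(Z\cap U_n)\le\#F_j,
\]
so the shifted clique has weight at most $1$. If
$k=\limsup_{n\in X}U_n(x)$ is finite, then $(x,k+d)\in U'_j$ for all large
$j\in J$, because $\min F_j\to\infty$.

It remains to cover by a $\zp$-enumerable feasible set all the requests that
belong to $U'_j$ for all large $j\in J$. This is done by the greedy procedure
of~\cite{bmsv}, in the form used in~\cite{dlnt}. Let $r_0,r_1,\ldots$ be a
computable sequence in which every request occurs infinitely often. Start with
$V_0=\varnothing$. Let $V_{s+1}=V_s\cup\{r_s\}$ if
\[
  V_s\cup\{r_s\}\cup U'_j\text{ is feasible for all $j\in J$ with $j\ge s$,}
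\]
and let $V_{s+1}=V_s$ otherwise. The integers $j\ge s$ for which this union is
not feasible can be enumerated given $s$ and $V_s$. Since $J$ is semilow, the
test is $\zp$-decidable, and $V=\bigcup_sV_s$ is $\zp$-enumerable.

By induction, $V_s\cup U'_j$ is feasible for all $j\in J$ with $j\ge s$. As
$J$ is infinite, each $V_s$ is feasible, and therefore so is $V$. If a request
$r$ belongs to $U'_j$ for all large $j\in J$, take a large $s$ with $r_s=r$.
The sets tested at step $s$ are then just $V_s\cup U'_j$, so $r$ is put into
$V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plain}]
Let $(x,k)$ and $(y,l)$ conflict when $k=l$ and $x\ne y$. A set is then
feasible if it has at most $2^k$ requests of each level $k$. If such a set is
being enumerated, a request of level $k$ is determined by its ordinal number
within this level, written with exactly $k$ bits.

Apply part~(a) to the set $R$ of all pairs $(x,|p|)$ where $p$ is a
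$\zp$-description of $x$. We have $C(x|n)\le R_n(x)+O(1)$, which gives the
inequality $\le$. Apply part~(b) to the sets $U_n$ of all pairs $(x,|p|)$
where $p$ is a description of $x$ given $n$. We have
$C^{\zp}(x)\le V(x)+O(1)$, which gives the inequality $\ge$.
\end{proof}

Positive lower density cannot be replaced here by a density that tends to
zero, however slowly, or by positive upper density.

\begin{theorem}\label{density}
For every function $\varepsilon(N)\to0$, the conclusion of
Theorem~\ref{plain} is false for some infinite $X$ such that
$\#(X\cap[0,N))\ge\varepsilon(N)N$ for all large $N$. It is also false for
some set of upper density $1$.
\end{theorem}

\begin{proof}
Let $x_i$ be the $i$-bit prefix of a fixed $\zp$-random sequence, so that
$C^{\zp}(x_i)\ge i-O(\log i)$. Let $X_i$ be the set of integers whose $i$
lowest binary digits, read from the lowest one, form $x_i$. These sets
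decrease, and $X_i$ has density $2^{-i}$. Choose $N_1,N_2,\ldots$ so that
$N_{i+1}\ge N_i+2^i$ and $\#(X_i\cap[0,N))\ge\varepsilon(N)N$ for all
$N\ge N_i$. The set
\[
  X=\bigcup_{i\ge1}\bigl(X_i\cap[0,N_{i+1})\bigr)
\]
is infinite and has the required size. For each $i$, all but finitely many of
its elements lie in $X_i$, so $\limsup_{n\in X}C(x_i|n)\le\log i+O(1)$. The
same bound holds along the set of integers $\bigcup_{m\in X}[m!,(m+1)!)$,
since $m$ can be computed from any element of the $m$th interval. This set has
upper density $1$.
\end{proof}

\section{Kraft complexities}

Every conflict relation has a complexity of its own. List all enumerable sets
of requests, stopping each enumeration just before it violates feasibility.
Shift the $i$th set by $i$, for $i=1,2,\ldots$, and take the union. By $(*)$
we get an enumerable feasible set whose function, denoted by $H(x)$, satisfies
$H(x)\le R(x)+O(1)$ for every enumerable feasible $R$. We call $H$ the
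\emph{Kraft complexity} of the relation; $H^{\zp}$ is defined in the same way
with an oracle. (The idea of defining a complexity as the least upper
semicomputable function that obeys a restriction of this kind is due to
Levin~\cite{levin-thesis}.)

\begin{theorem}\label{general}
Fix a conflict relation with Kraft complexity $H$. Assume that a function
$Q(x|n)$ has the following two properties:
\begin{itemize}
\item[\textup{(i)}] there is a uniformly enumerable sequence of feasible sets
$U_n$ such that $U_n(x)\le Q(x|n)+O(1)$;
\item[\textup{(ii)}] for every computable sequence of finite feasible sets
$R_n$ we have $Q(x|n)\le R_n(x)+O(1)$.
\end{itemize}
Then for every ample set $X$,
\[
  \limsup_{n\in X}\,Q(x|n)=H^{\zp}(x)+O(1).
\]
\end{theorem}

\begin{proof}
For $\le$, apply Lemma~\ref{limits}(a) to the set that defines $H^{\zp}$, and
then use~(ii). For $\ge$, apply Lemma~\ref{limits}(b) to the sets given
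by~(i), and note that $H^{\zp}(x)\le V(x)+O(1)$.
\end{proof}

Four classical complexities coincide with Kraft complexities up to $O(1)$:
\begin{center}
\begin{tabular}{ll}
complexity & $(x,k)$ and $(y,l)$ conflict when\\ \hline
plain, $C$ & $x\ne y$ and $k=l$\\
prefix, $K$ & $x\ne y$\\
decision, $\KR$ & $x,y$ are incomparable and $k=l$\\
a priori, $\KA$ & $x,y$ are incomparable
\end{tabular}
\end{center}
These facts are known (see~\cite{suv}); we recall the reasons. In the first
three cases the pairs $(x,|p|)$, where $p$ describes $x$, form a feasible set,
so we only need to convert requests into descriptions. For $C$ this was done
above. For $K$ it is the coding theorem, applied to the semimeasure
$2^{-R(x)}$.

For $\KR$, a description of $x$ is a program whose output, finite or infinite,
begins with $x$. We keep one $k$-bit program for each maximal string requested
so far at level $k$. When a new maximal string appears, it takes over the
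program of the former maximal string that it extends, or gets an unused
program if there is no such string. By feasibility, $2^k$ programs suffice.

Finally, $\KA(x)=-\log a(x)$, where $a$ is a maximal lower semicomputable
\emph{semimeasure on the tree}, that is, a non-negative function with
$a(\Lambda)\le1$ and $a(x)\ge a(x0)+a(x1)$. The set
\begin{equation}\label{eq:requests}
  \{(x,k)\mid a(x)>2^{-k}\}
\end{equation}
is enumerable and feasible. Conversely, for a feasible $R$ let
\begin{equation}\label{eq:semimeasure}
  a_R(x)=\sup\{w(Z)\mid Z\subset R\text{ is a clique all of whose strings
  extend }x\}.
\end{equation}
A clique above $x0$ and a clique above $x1$ together form a clique above $x$.
So $a_R$ is a semimeasure on the tree. Also $a_R(x)\ge2^{-R(x)}$, and $a_R$ is
lower semicomputable if $R$ is enumerable.

All these arguments work with a condition or an oracle. So
Theorem~\ref{general} gives
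\[
  \limsup_{n\in X}\,Q(x|n)=Q^{\zp}(x)+O(1)\qquad\text{for }Q=C,K,\KR,\KA
\]
along every ample $X$. This includes the three limit formulas of~\cite{bmsv}
and the semilow version from~\cite{dlnt}.

In these four cases requests can be served \emph{on-line}, as they are
enumerated. Property~(ii) asks for less: we may see the whole finite list
before choosing any description. For the complexities considered below this
makes a difference.

\section{Monotone complexity}

A \emph{monotone description mode} is an enumerable set $D$ of pairs $(p,y)$
such that any two pairs with comparable first components have comparable
second components. We say that $p$ describes $x$ if $(p,y)\in D$ for some
$y\succeq x$. The monotone complexity $\KM(x)$ is the length of a shortest
description of $x$ in an optimal mode. For $\KM(x|n)$ one uses uniformly
enumerable families of modes $D_n$.

The question whether~\eqref{eq:ver} holds for $\KM$ was asked in~\cite{bmsv}
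and repeated in~\cite{bmsv2}. The limit turns out to be the same as for $\KA$.

\begin{theorem}\label{monotone}
For every ample set $X$, in particular for $X=\mathbb N$,
\[
  \limsup_{n\in X}\,\KM(x|n)=\KA^{\zp}(x)+O(1).
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{general} to the conflict relation of $\KA$. For~(i), let
$U_n$ consist of all pairs $(x,|p|)$ where $p$ describes $x$ given $n$.
Incomparable strings have incomparable descriptions, so $U_n$ is feasible by
the usual Kraft inequality.

For~(ii) we use arithmetic coding, as in Levin's bound for the monotone
complexity in terms of a computable measure~\cite{levin}. Let $R$ be a finite
feasible set. The values of $a_R$ in~\eqref{eq:semimeasure} are rational and
can be computed \emph{exactly} from $R$. Assign to each $x$ a half-open
interval $I_x\subset[0,1)$ of length $a_R(x)$ as follows: $I_\Lambda$ starts
at $0$, and $I_{x0},I_{x1}$ are placed side by side starting at the left end
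of $I_x$. They fit into $I_x$, so incomparable strings get disjoint intervals.

If $(x,k)\in R$, then $I_x$ has length at least $2^{-k}$. So it contains the
dyadic interval $[0.p,\,0.p+2^{-k-1})$ for some $p$ of length $k+1$. Include
the pair $(p,x)$ for the first such $p$. If $(p,x)$ and $(p',x')$ are included
and $p,p'$ are comparable, then $I_x$ meets $I_{x'}$, so $x,x'$ are
comparable. Thus we have a monotone mode. Doing this for $R=R_n$, uniformly in
$n$, we get $\KM(x|n)\le R_n(x)+O(1)$.
\end{proof}

G\'acs~\cite{gacs} proved that $\KM-\KA$ is unbounded. Day~\cite{day-gap}
proved more: \emph{for every $\alpha<1$ there are infinitely many $x$ with
$\KM(x)-\KA(x)>\alpha\log\log|x|$.} To answer the question of~\cite{bmsv} we
need this with an oracle. We derive the relativized statement from the
unrelativized one by the standard passage to finite games (cf.~\cite{suv}).

\begin{theorem}\label{monotone-fails}
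For every $\alpha<1$ there are infinitely many $x$ such that
\[
  \KM^{\zp}(x)-\limsup_{n\to\infty}\KM(x|n)>\alpha\log\log|x|.
\]
\end{theorem}

\begin{proof}
We may assume that $\alpha>0$. Fix a rational $\beta\in(\alpha,1)$. For
$i\ge1$ let $N_i=2^{2^i}$ and $e_i=\lceil\beta i\rceil$, and consider the
following game. Alice names distinct requests $(x,k)$ with $|x|,k\le N_i$,
keeping their set feasible. Bob answers each request by a string of length at
most $k+e_i$, in such a way that incomparable strings get incomparable
answers. A player who cannot move loses. The game is finite, so the winner and
a winning strategy can be computed from $i$.

Suppose that Bob wins for all large $i$. Feed his $i$th strategy with the
requests from~\eqref{eq:requests} that satisfy $|x|,k\le N_i$, and put a
self-delimiting code of $i$ before each answer. The resulting monotone mode
shows that, for all large $i$ and all $x$ with $|x|\le N_i$,
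\[
  \KM(x)\le\KA(x)+e_i+O(\log i).
\]
(If $x$ has no request of level at most $N_i$, this follows from
$\KM(x)\le|x|+O(1)$.) Taking $i=\lceil\log\log|x|\rceil$, we contradict Day's
theorem.

So Alice wins for infinitely many $i$. For each such $i$ run her strategy. As
the answer to $(x,k)$ take the first description of $x$ of length at most
$k+e_i$ that appears in the optimal $\zp$-enumerable mode. Such answers are
legal, so some request $(x,k)$ is never answered, and for this request
$\KM^{\zp}(x)>k+e_i$. On the other hand, shift the requests of the $i$th game
by $2\lceil\log(i+1)\rceil$ and take the union over $i$. This set is
$\zp$-enumerable and feasible by $(*)$, so $\KA^{\zp}(x)\le k+O(\log i)$.

For infinitely many $i$ we have thus found $x$ with $|x|\le N_i$ and
$\KM^{\zp}(x)-\KA^{\zp}(x)\ge\beta i-O(\log i)$. These differences are
unbounded, so there are infinitely many such $x$. It remains to apply
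Theorem~\ref{monotone}.
\end{proof}

\section{Process complexity}

A \emph{process}~\cite{schnorr} is a partial computable function $f$ on
strings such that $f(p)\preceq f(q)$ whenever $p\preceq q$ and both values are
defined. It is \emph{strict} if its domain is closed under taking prefixes;
this version goes back to Levin. Taking $\min\{|p|\mid f(p)=x\}$ for an
optimal process or an optimal strict process, we get the \emph{process
complexity} $P(x)$ and the \emph{strict process complexity} $S(x)$. The
conditional versions use uniformly computable families of processes.
Day~\cite{day-process} showed that $S-P$ is unbounded.

Up to additive constants,
\begin{equation}\label{eq:chain}
  C\le P\le S\le K,
\end{equation}
also with a condition or an oracle. (For the last inequality, give the value
$\Lambda$ to all proper prefixes of the halting programs of a prefix-free
machine.)

Order the requests by letting $(x,k)<(y,l)$ if $x\preceq y$ and $k<l$. From
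now on two distinct requests conflict when neither is less than the other. Let
$\widehat P$ be the Kraft complexity of this relation.

\begin{theorem}\label{process}
For every ample set $X$, both
\[
  \limsup_{n\in X}\,P(x|n)\qquad\text{and}\qquad\limsup_{n\in X}\,S(x|n)
\]
are equal to $\widehat P^{\zp}(x)+O(1)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:chain} it is enough to check property~(i) of
Theorem~\ref{general} for $P$ and property~(ii) for $S$.

Let $f$ be a process. If $p$ is a proper prefix of $q$ and both are in its
domain, then $(f(p),|p|)<(f(q),|q|)$. So conflicting requests of the form
$(f(p),|p|)$ come from incomparable strings $p$, and these requests form a
feasible set. This proves~(i).

For~(ii), let $R$ be a finite feasible set with levels at most $B$. We
construct, effectively from $R$, a process $f$ defined on all strings of
length at most $B$ such that every $(x,k)\in R$ has a description of length
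exactly $k$.

Replace each request of level $k$ by $2^{B-k}$ mutually incomparable copies,
which inherit the order. By feasibility, every antichain of copies has at most
$2^B$ elements. By Dilworth's theorem~\cite{dilworth}, the copies can then be
partitioned into $2^B$ chains, some of them possibly empty. For each chain and
each $k\le B$, let $z_k$ be the string of the last element of the chain that
has level at most $k$, or $\Lambda$ if there is none. Then
$z_0\preceq z_1\preceq\dots\preceq z_B$.

Let $b_k(x)$ be the fraction of chains with $x\preceq z_k$. Clearly
$b_k(\Lambda)=1$ and $b_{k+1}(x)\ge b_k(x)$. The difference
$b_k(x)-b_k(x0)-b_k(x1)$ is the fraction of chains with $z_k=x$. It is at
least $2^{-k}$ if $(x,k)\in R$, since different copies of this request lie in
different chains. Therefore the integers $N_k(x)=\lfloor2^kb_k(x)\rfloor$
satisfy
\[
  N_k(\Lambda)=2^k,\qquad N_{k+1}(x)\ge2N_k(x),\qquad
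  N_k(x)\ge N_k(x0)+N_k(x1),
\]
and the last inequality is strict when $(x,k)\in R$.

Now we define $f$ on strings of length $k=0,1,\ldots,B$ so that for every $x$
exactly $N_k(x)$ strings of length $k$ have values that extend $x$. First give
each string of length $k$ the value of its parent (or $\Lambda$, if $k=0$).
Let $M(x)$ be the number of strings of length $k$ whose current value extends
$x$. Initially $M(x)\le N_k(x)$ for all $x$, with equality for $x=\Lambda$.

Go through the strings $x$ in the order of increasing length. When we come to
$x$, we already have $M(x)=N_k(x)$. So the number of strings with value
exactly $x$ is
\[
  N_k(x)-M(x0)-M(x1)\ge\bigl(N_k(x0)-M(x0)\bigr)+\bigl(N_k(x1)-M(x1)\bigr).
\]
Hence we can change $N_k(x0)-M(x0)$ of these values to $x0$, and
$N_k(x1)-M(x1)$ others to $x1$. This makes $M(x0)$ and $M(x1)$ correct and
does not affect any other count. We stop after the length of the longest
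string in $R$, since $M=N_k=0$ beyond it.

Values were only extended, so $f$ is a strict process. It takes the value $x$
on $N_k(x)-N_k(x0)-N_k(x1)$ strings of length $k$, and this number is positive
for $(x,k)\in R$. Applying the construction to $R=R_n$, we get~(ii).
\end{proof}

Thus the limit formula for $P$ would mean that $P^{\zp}$ and
$\widehat P^{\zp}$ agree up to a constant. To see how far apart they are, we
need a lemma about a game.

\section{A game on the binary tree}

At the beginning of the game all strings are \emph{free}. In each round Bob
names a free string $p$ and earns $2^{-|p|}$. Then Alice deletes, at her
choice, either all prefixes of $p$ or all extensions of $p$. In both cases $p$
itself is deleted. A deleted string is never free again.

If Alice always deletes prefixes, Bob can collect whole levels of the tree,
moving away from the root. If she always deletes extensions, he can do the
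same moving towards the root. In both cases he earns as much as he wants. By
mixing the two moves she can stop him.

\begin{lemma}\label{game}
Alice has a computable strategy that keeps Bob's total earnings at most $4$.
\end{lemma}

\begin{proof}
Let $\Omega_v$ be the set of infinite sequences with prefix $v$, and let $\mu$
be the uniform measure. At a given moment let $D$ be the union of the sets
$\Omega_p$ over all previous rounds in which Alice deleted the extensions of
Bob's string $p$. Put $\delta(v)=\mu(D\cap\Omega_v)$ and consider the
potential
\[
  \Phi=4\mu(D)-\sum_{v\text{ free}}2^{|v|}\delta(v)^2.
\]
A free $v$ with $\delta(v)>0$ is a proper prefix of one of these strings $p$.
So the sum has finitely many non-zero terms, and $\Phi$ is a rational number
that Alice can compute. Initially $\Phi=0$, and always $\Phi\le4$. It is
therefore enough to show that one of her two answers increases $\Phi$ by at
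least the amount that Bob has just earned.

Suppose that Bob names $p$. Let $w=2^{-|p|}$ and $e=w-\delta(p)$, and let $A$
be the set of free proper prefixes of $p$. If Alice deletes the prefixes, $D$
does not change, and $\Phi$ increases by
\[
  \Delta_1=\frac{\delta(p)^2}{w}+\sum_{v\in A}2^{|v|}\delta(v)^2.
\]
If she deletes the extensions, then $\mu(D)$ and all $\delta(v)$ for $v\in A$
grow by $e$. The terms for $p$ and its extensions disappear from the sum, and
the terms for strings incomparable with $p$ stay the same. So $\Phi$ changes
by
\[
  \Delta_2\ge4e+\frac{\delta(p)^2}{w}
     -\sum_{v\in A}2^{|v|}\bigl(2\delta(v)e+e^2\bigr).
\]
We have $\delta(v)^2-2\delta(v)e-e^2=(\delta(v)-e)^2-2e^2\ge-2e^2$ and
$\sum_{v\in A}2^{|v|}<2^{|p|}=1/w$. Hence
\[
  \Delta_1+\Delta_2\ge4e+\frac{2(w-e)^2}{w}-\frac{2e^2}{w}=2w,
\]
and one of $\Delta_1,\Delta_2$ is at least $w$.
\end{proof}

\section{Using the game}

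Let $L(x)$ be either of the two limits in Theorem~\ref{process}; for example,
$L(x)=\limsup_nP(x|n)$. The requests served by a process form a feasible set,
so $L(x)\le P^{\zp}(x)+O(1)$. The next theorem gives the best possible bound
in the other direction.

\begin{theorem}\label{error}
Let $h\colon\mathbb N\to\mathbb N$ be computable and non-decreasing. The
inequality
\[
  P^{\zp}(x)\le L(x)+h(L(x))+O(1)
\]
holds for all $x$ if and only if $\sum_k2^{-h(k)}<\infty$. The same is true
with $S^{\zp}$ in place of $P^{\zp}$. If the series diverges, both
inequalities fail already for strings of zeros.
\end{theorem}

For example, the error $P^{\zp}(x)-L(x)$ exceeds $\log L(x)+\log\log L(x)$ for
infinitely many $x$. For every $\varepsilon>0$ it is at most
$\log L(x)+(1+\varepsilon)\log\log L(x)$ for all but finitely many $x$.

\begin{proof}
Assume first that the series converges. Distinct requests of the same level
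conflict, so $C^{\zp}(x)\le\widehat P^{\zp}(x)+O(1)$. Hence
$C^{\zp}(x)\le L(x)+c$ for some $c$. For every $k$ give weight $2^{-k-h(k)}$
to each of the $O(2^k)$ strings with $C^{\zp}(x)\le k+c$. The total weight is
finite, and the weight received by $x$ is lower $\zp$-semicomputable. By the
coding theorem, $K^{\zp}(x)\le L(x)+h(L(x))+O(1)$, and we
apply~\eqref{eq:chain}.

Now assume that the series diverges. By~\eqref{eq:chain} it is enough to deal
with $P^{\zp}$. Let $f$ be the optimal $\zp$-computable process. For each
$c\ge1$ we enumerate, with oracle $\zp$ and uniformly in $c$, a feasible set
$R_c$ of requests that $f$ serves badly. Each new string is placed by halving
an interval, a device familiar from lower bounds for on-line chain
partitioning (see the survey~\cite{chains}).

\emph{The construction.} Let $g(k)=k+3c+h(k+2c)$. Since the series diverges,
we can find $B$ such that
\begin{equation}\label{eq:budget}
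  \sum_{k=0}^B2^k\cdot2^{-g(k)}>4.
\end{equation}
We plan $T=2^{B+1}-1$ rounds. For $t=1,\ldots,T$ define
$k_t\in\{0,\ldots,B\}$ by the condition that $t$ is an odd multiple of
$2^{B-k_t}$. (For $B=2$ the sequence is $2,1,2,0,2,1,2$.) Each value $k$
occurs $2^k$ times, at intervals of $2^{B+1-k}$ rounds.

We keep two integers $a<b$, initially $a=0$ and $b=2^T$. In round $t$ we let
$m=(a+b)/2$ and $x_t=0^m$, and put $(x_t,k_t+3)$ into $R_c$. Then we wait for
a string $p_t$ with
\[
  f(p_t)=x_t,\qquad|p_t|\le g(k_t).
\]
If it appears, we give it as Bob's move to the strategy of Lemma~\ref{game}.
If Alice deletes the prefixes of $p_t$, we set $a:=m$, so all later strings
will be longer than $x_t$. If she deletes the extensions, we set $b:=m$, so
all later strings will be shorter than $x_t$. At the start of round $t$ we
have $b-a=2^{T-t+1}\ge2$, so $m$ is always an integer strictly between $a$
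and $b$.

\emph{Some round never ends.} First we check that Bob's moves are legal.
Suppose that $p_t$ was deleted in a round $s<t$. If it was deleted as a prefix
of $p_s$, then $x_t\preceq x_s$ because $f$ is a process; but $x_t$ is longer
than $x_s$. If it was deleted as an extension of $p_s$, then $x_s\preceq x_t$;
but $x_t$ is shorter than $x_s$. So $p_t$ is free.

If all $T$ rounds were completed, Bob would earn more than $4$
by~\eqref{eq:budget}, contrary to Lemma~\ref{game}. So in some round we wait
forever. This round provides a request $(x,k+3)\in R_c$ with
\begin{equation}\label{eq:bad}
  P^{\zp}(x)>k+3c+h(k+2c).
\end{equation}

\emph{The set $R_c$ is feasible.} Take a clique in $R_c$ and divide its rounds
into two groups. The first group consists of the rounds where we set $a:=m$,
together with the unfinished round if it occurs in the clique. The second
consists of the rounds where we set $b:=m$. If $s<t$ are in the first group,
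then $x_s\preceq x_t$, and the conflict implies $k_s\ge k_t$. If they are in
the second group, then $x_t\preceq x_s$, and the conflict implies
$k_s\le k_t$. So in each group $k_t$ is a monotone function of $t$.

Consider one group. For each value $k$ that occurs in it, let $\ell_k$ be the
distance between its first and last rounds with $k_t=k$. By monotonicity the
corresponding time intervals are disjoint, so $\sum_k\ell_k<2^{B+1}$. The
group has at most $1+\ell_k/2^{B+1-k}$ rounds with $k_t=k$. Summing over the
group, we get
\[
  \sum_t2^{-k_t}\le\sum_k\Bigl(2^{-k}+\frac{\ell_k}{2^{B+1}}\Bigr)<2+1=3.
\]
There are two groups and the requests have levels $k_t+3$, so the weight of
the clique is less than $6/8$.

\emph{Conclusion.} The union of the shifts of $R_c$ by $c$, over all $c\ge1$,
is $\zp$-enumerable and feasible by $(*)$. By Theorem~\ref{process}, every
$(x,k+3)\in R_c$ satisfies $L(x)\le k+c+O(1)$, where the constant does not
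depend on $c$. So $L(x)\le k+2c$ if $c$ is large. Since $h$ is non-decreasing,
the string $x$ from~\eqref{eq:bad} then satisfies
\[
  P^{\zp}(x)>L(x)+h(L(x))+c.
\]
This string consists of zeros, and $c$ can be arbitrarily large.
\end{proof}

\textbf{Remark}. The oracle plays no role in the last proof. Without it we
get, for the same class of functions $h$, that
$P(x)\le\widehat P(x)+h(\widehat P(x))+O(1)$ holds if and only if
$\sum_k2^{-h(k)}<\infty$. So a process can serve a feasible list of requests
with no loss at all if the list is known in advance. If the requests come
on-line, then in the worst case it loses as much as it would by making all
descriptions self-delimiting. A large condition $n$ lets us see the list in
advance, while the oracle $\zp$ only lets us enumerate it.

\end{document}
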